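\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\av}{\operatorname{av}}
\allowdisplaybreaks

\title{Tamed Euler approximation of fully superlinear particle systems:\\ a short pathwise proof of the strong rate $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence theorem of Soni, Neelima, Kumar and dos Reis for McKean--Vlasov particle systems with superlinear growth in the state and in the measure: the tamed Euler scheme has strong $L^p$-rate $1/2$, uniformly in the number of particles.

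The proof has two features. (a) Every discretisation and taming error is dominated, path by path, by one explicit random variable. The theorem then follows from one Gr\"onwall argument, with no preliminary moment bound and no one-step estimate in $L^p$. (b) For $p>2$ the original proof uses an inequality that is absent from the statement and fails for the cubic kernel in dimension two or more. A change of Lyapunov function removes it, so the theorem is obtained exactly as stated.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60H35, 65C30, 65C35.

\section{Introduction}

A McKean--Vlasov stochastic differential equation (MV-SDE) has coefficients that depend on the law of its solution. It is usually simulated in two stages. The law is replaced by the empirical measure of $N$ interacting particles, and the particle system is then discretised in time with an error that must not deteriorate as $N$ grows. This note concerns the second stage for equations of the form
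\begin{equation}\label{eq:mv}
dX_t=\Big\{b(t,X_t,\mu_t)+\int f(X_t,y)\mu_t(dy)\Big\}dt+\Big\{\sigma(t,X_t,\mu_t)+\int g(X_t,y)\mu_t(dy)\Big\}dW_t,
\end{equation}
where $\mu_t$ is the law of $X_t$ and each of $b,\sigma,f,g$ may grow superlinearly.

The central numerical result of Soni, Neelima, Kumar and dos Reis \cite[Theorem 4.1]{SNKR} states that an explicit tamed Euler scheme for the particle system of \eqref{eq:mv} has strong $L^p$-rate $1/2$, uniformly in $N$. We prove this theorem for the same scheme and the same range of $p$, with no added hypothesis. The results of \cite{SNKR} on well-posedness, propagation of chaos and ergodicity are neither used nor reproved.

\smallskip
\emph{Taming and moment bounds.}
Taming goes back to \cite{HJK}. The form used here, which allows a superlinear diffusion coefficient, comes from \cite{Sab}. Tamed schemes for MV-SDEs that are Lipschitz in the measure were analysed in \cite{RES,KNRS}, and superlinear convolution kernels were treated by split-step methods in \cite{CR,CRS}. Among later works, \cite{LGGY} studies well-posedness and propagation of chaos with superlinear measure dependence, and \cite{KMS} studies the Euler--Maruyama scheme for epidemic models with polynomial drift. We know of no proof of the present theorem other than the one in \cite{SNKR}. That proof follows the plan of \cite{Sab}: a one-step estimate, a moment bound for the scheme, a second one-step estimate, and a term-by-term estimate of the expected error.

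\emph{Contribution of this note.}
We keep It\^o's formula, the use of the gap $p<p_1$ to absorb residuals \cite{Sab}, and the symmetrisation of the interaction term \cite{CRS,SNKR}. Two choices shorten the rest. First, the size of a particle includes the empirical second moment. The tamed coefficients are then controlled by that size alone, as for a single SDE. Second, all local errors are bounded by powers of one random variable $\rho_i$, which also dominates its own averages over the particles. Expectations are taken only at the end. Table \ref{tab} compares the two arguments.

\begin{table}[htb]
\centering\small
\caption{Steps of the original proof and their replacements}\label{tab}
\begin{tabular}{|l|l|}
\hline
In \cite{SNKR} & Here\\ \hline
One-step estimates in $L^{p_0}$ and $L^p$ (Lemmas 4.1, 4.3) & Pathwise bound \eqref{eq:step}\\
Moment bound of the scheme (Lemmas 4.2, A.3) & Pathwise bound \eqref{eq:size}, no separate Gr\"onwall step\\
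Residual terms $S_2$, $S_3$, $B_{2.1}$, $B_{2.2}$, $B_3$ & Pathwise bound \eqref{eq:res}\\
Remaining error terms (Lemmas 4.4, A.4, Theorem 4.1) & Lemma \ref{lem:err} and Section \ref{sec:first}\\ \hline
\end{tabular}
\end{table}

\emph{From mean square to $L^p$.}
Antisymmetry of $f$ makes the particle system monotone for the Euclidean norm on $(\R^d)^N$, but not for the $\ell^p$-norm. For $p>2$, the estimate of the term $S_1$ in \cite[Lemma 4.4]{SNKR} therefore invokes Assumption 3.3 of that paper, whose first inequality is \eqref{eq:extra} below. This assumption is not a hypothesis of the theorem. It excludes the standard kernel $f(x,y)=-|x-y|^2(x-y)$ when $d\ge2$ (Remark \ref{rem:cubic}).

\emph{Contribution of this note.}
When \eqref{eq:extra} holds, which is the case covered by the original argument, our proof ends with the few lines of Section \ref{sec:first}. Section \ref{sec:second} obtains the full statement from the same pathwise bounds. It follows the particles individually while certain empirical averages stay bounded, and uses the Euclidean norm afterwards. The stopping idea is borrowed from \cite{HMS} and from its use for mean-field limits in \cite{GHV,Vaes}. What we add is a Lyapunov function that carries it out with no loss in the range of $p$.

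\smallskip
Section \ref{sec:frame} sets out the framework, Section \ref{sec:path} contains the pathwise estimates, and Section \ref{sec:rate} states and proves the theorem. Two elementary inequalities are proved in Appendix \ref{app}.

\subsection*{Notations}
We write $|\cdot|$ for Euclidean and Frobenius norms, $a^+$ for the positive part, and $W^{(2)}$ for the quadratic Wasserstein distance on $\mathcal P_2(\R^d)$. Averages over particles are written $\av_j a_j:=N^{-1}\sum_{j=1}^Na_j$. For $x=(x^1,\dots,x^N)\in(\R^d)^N$ put
\[
\mu^x:=\av_j\delta_{x^j},\qquad \|x\|^2:=\av_j|x^j|^2,\qquad R_i(x):=\big(1+|x^i|^2+\|x\|^2\big)^{1/2}.
\]
Then $W^{(2)}(\mu^x,\mu^y)\le\|x-y\|$ and $\av_jR_j(x)^2\le2R_i(x)^2$ for every $i$. The letter $K$ denotes deterministic constants that do not depend on $n$, $N$, the time or the particle index, and $A\lesssim B$ means $A\le KB$. The letter $M$ denotes continuous local martingales starting at zero. Both may change from line to line.

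\section{The particle system and its tamed Euler scheme}\label{sec:frame}

Fix $T>0$, $q>0$, $p_0>2(q+1)$ and $p_1>2$. On a filtered probability space satisfying the usual conditions, let $W=(W^1,\dots,W^N)$ be an $(\mathscr F_t)$-Brownian motion in $(\R^l)^N$. Let $X_0^1,\dots,X_0^N$ be independent, identically distributed and $\mathscr F_0$-measurable. The maps $b,f$ take values in $\R^d$ and $\sigma,g$ in $\R^{d\times l}$. The inequalities below hold with a constant $L>0$ for all $t,t'\in[0,T]$, $x,x',y,y'\in\R^d$ and $\mu,\mu'\in\mathcal P_2(\R^d)$.

\begin{assumption}\label{as:0}
$\E|X_0^1|^{p_0}<\infty$.
\end{assumption}

\begin{assumption}\label{as:b}
With $b,\sigma$ evaluated at $(t,x,\mu)$, and $b',\sigma'$ denoting their values at $(t,x',\mu')$,
\begin{align}
\langle x,b\rangle+(p_0-1)|\sigma|^2&\le L\{1+|x|^2+W^{(2)}(\mu,\delta_0)^2\},\label{b:co}\\
\langle x-x',b-b'\rangle+(p_1-1)|\sigma-\sigma'|^2&\le L\{|x-x'|^2+W^{(2)}(\mu,\mu')^2\},\label{b:mon}\\
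|b-b'|&\le L\{(1+|x|+|x'|)^q|x-x'|+W^{(2)}(\mu,\mu')\},\label{b:lip}\\
|b-b(t',x,\mu)|+|\sigma-\sigma(t',x,\mu)|&\le L|t-t'|^{1/2}.\label{b:time}
\end{align}
\end{assumption}

\begin{assumption}\label{as:f}
One has $f(x,y)=-f(y,x)$. With $f,g$ evaluated at $(x,y)$, with $f',g'$ denoting their values at $(x',y')$, and with $z=x-y$, $z'=x'-y'$,
\begin{align}
\langle z,f\rangle+2(p_0-1)|g|^2&\le L(1+|z|^2),\label{f:co}\\
\langle z-z',f-f'\rangle+2(p_1-1)|g-g'|^2&\le L|z-z'|^2,\label{f:mon}\\
|f-f'|&\le L(1+|z|+|z'|)^q|z-z'|,\label{f:lip}\\
(|x|^{p_0-2}-|y|^{p_0-2})\langle x+y,f\rangle&\le L(|x|^{p_0}+|y|^{p_0}).\label{f:sym}
\end{align}
\end{assumption}

Each of these conditions is among the hypotheses of \cite[Theorem 4.1]{SNKR}, which are Assumptions 2.1--2.3, 3.1, 4.1 and 4.2 of that paper.

\begin{remark}\label{rem:growth}
By \eqref{b:mon}, \eqref{f:mon} and the Cauchy--Schwarz inequality, $\sigma$ and $g$ also satisfy \eqref{b:lip} and \eqref{f:lip}, with another constant. From \eqref{b:lip}, \eqref{b:time} and \eqref{f:lip}, and then from \eqref{b:co} and \eqref{f:co},
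\begin{equation}\label{eq:growth}
\begin{aligned}
|b|&\lesssim(1+|x|)^{q+1}+W^{(2)}(\mu,\delta_0),&\qquad |f|&\lesssim(1+|z|)^{q+1},\\
|\sigma|^2&\lesssim(1+|x|)^{q+2}+W^{(2)}(\mu,\delta_0)^2,& |g|^2&\lesssim(1+|z|)^{q+2}.
\end{aligned}
\end{equation}
\end{remark}

For $n\in\mathbb N$ let $\theta_n(x):=(1+n^{-1/2}|x|^{2q})^{-1}$. The tamed coefficients of \cite{SNKR} are
\[
(b^n,\sigma^n)(t,x,\mu):=\theta_n(x)\,(b,\sigma)(t,x,\mu),\qquad (f^n,g^n)(x,y):=\theta_n(x-y)\,(f,g)(x,y).
\]
For $x\in(\R^d)^N$ set
\[
B_i(t,x):=b(t,x^i,\mu^x)+\av_jf(x^i,x^j),\qquad C_i(t,x):=\sigma(t,x^i,\mu^x)+\av_jg(x^i,x^j),
\]
and define $B^n_i,C^n_i$ likewise from the tamed coefficients. Write $\kappa=\kappa(t):=\lfloor nt\rfloor/n$. From now on $X=(X^i)_{i\le N}$ is the particle system and $Y=(Y^i)_{i\le N}$ is the scheme:
\begin{align}
dX^i_t&=B_i(t,X_t)\,dt+C_i(t,X_t)\,dW^i_t,\label{eq:ips}\\
dY^i_t&=B^n_i(\kappa,Y_\kappa)\,dt+C^n_i(\kappa,Y_\kappa)\,dW^i_t,\qquad Y_0=X_0.\label{eq:scheme}
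\end{align}
The coefficients of \eqref{eq:ips} are locally Lipschitz, and Lemma \ref{lem:co} with $a=2$ is the usual condition for non-explosion. Hence \eqref{eq:ips} has a unique strong solution, and the pairs $(X^i,Y^i)$ all have the same law.

\begin{remark}\label{rem:tamed}
Since $\theta_n$ is even and $0<\theta_n^2\le\theta_n\le1$, the kernel $f^n$ is antisymmetric and the tamed coefficients satisfy \eqref{b:co}, \eqref{f:co}, \eqref{f:sym} and \eqref{eq:growth}. Since $\theta_n(z)(1+|z|)^q\lesssim n^{1/4}$, we also get from \eqref{eq:growth} that
\begin{equation}\label{eq:tamed}
|B_i^n(t,x)|\lesssim n^{1/4}R_i(x),\qquad |C_i^n(t,x)|^2\lesssim n^{1/4}R_i(x)^2.
\end{equation}
\end{remark}

\section{Pathwise estimates}\label{sec:path}

Fix $p\in[2,p_1)$ with $(3q+1)p\le p_0$, and put $r:=6q+2$. Thus $r\le rp/2\le p_0$.

For an It\^o process $dU=\alpha\,dt+\beta\,dW$ in a Euclidean space, write $\cL_mU:=\langle U,\alpha\rangle+\frac{m-1}2|\beta|^2$. For $2\le a\le m$, It\^o's formula gives
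\begin{equation}\label{eq:ito}
d|U|^a\le a|U|^{a-2}\Big(\cL_mU-\frac{m-a}2|\beta|^2\Big)dt+a|U|^{a-2}\langle U,\beta\,dW\rangle .
\end{equation}
We shall apply this to the three processes
\[
u^i:=\sqrt n\,(X^i-Y^i),\qquad \bX^i:=(1,X^i,N^{-1/2}X),\qquad \bY^i:=(1,Y^i,N^{-1/2}Y).
\]
Note that $|\bX^i|=R_i(X)$ and $|\bY^i|=R_i(Y)$. A process without a time index is evaluated at time $t$.

\subsection{One majorant for the local errors}

Define
\[
\xi_i:=1+\sqrt n\,|W^i_t-W^i_\kappa|,\qquad
\lambda_i:=\xi_i^r\big(R_i(Y_\kappa)^r+\av_jR_j(Y_\kappa)^r\big),\qquad
\rho_i:=(\lambda_i+\av_j\lambda_j)^{1/r}.
\]
Then $1\le\xi_iR_i(Y_\kappa)\le\rho_i$ and $\av_j\rho_j^r=2\av_j\lambda_j\le2\rho_i^r$. By Jensen's inequality,
\begin{equation}\label{eq:absorb}
\av_j\rho_j^a\le2\rho_i^a\qquad\text{for every $i$ and every $a\in[0,r]$.}
\end{equation}
The $\xi_i$ are independent of each other and of $\mathscr F_\kappa$, and each of their moments is bounded uniformly in $n$ and $t$. Hence, for each fixed $a\ge1$,
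\begin{equation}\label{eq:rho}
\E\big[\av_i\rho_i^{ra}\,\big|\,\mathscr F_\kappa\big]\lesssim\E\big[\av_i\lambda_i^{a}\,\big|\,\mathscr F_\kappa\big]\lesssim\av_iR_i(Y_\kappa)^{ra}.
\end{equation}

\begin{lemma}\label{lem:res}
For every $i$ we have $R_i(Y_t)\lesssim\rho_i$, and
\begin{align}
|\bY^i_t-\bY^i_\kappa|&\lesssim\min\{n^{-1/4}\rho_i,\ n^{-1/2}\rho_i^{q+1}\},\label{eq:step}\\
|B_i(t,Y_t)-B_i^n(\kappa,Y_\kappa)|+|C_i(t,Y_t)-C_i^n(\kappa,Y_\kappa)|&\lesssim n^{-1/2}\rho_i^{r/2}.\label{eq:res}
\end{align}
\end{lemma}

\begin{proof}
Let $\Delta:=Y_t-Y_\kappa$, so that $|\Delta^i|\le n^{-1/2}\xi_i(|B^n_i|+|C^n_i|)(\kappa,Y_\kappa)$. By \eqref{eq:tamed} this is $\lesssim n^{-1/4}\rho_i$, and by \eqref{eq:growth} it is $\lesssim n^{-1/2}\rho_i^{q+1}$. By \eqref{eq:absorb}, $\|\Delta\|$ obeys the same two bounds. This proves \eqref{eq:step}, and hence $R_i(Y_t)\lesssim\rho_i$.

By Assumptions \ref{as:b}, \ref{as:f} and Remark \ref{rem:growth}, moving from $(t,Y_t)$ to $(\kappa,Y_\kappa)$ changes $B_i$ and $C_i$ by at most a constant times
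\[
n^{-1/2}+\|\Delta\|+\av_j(\rho_i+\rho_j)^q(|\Delta^i|+|\Delta^j|)\lesssim n^{-1/2}\av_j(\rho_i+\rho_j)^{2q+1}.
\]
Since $1-\theta_n(z)\le n^{-1/2}|z|^{2q}$, taming then changes them by at most $Kn^{-1/2}\av_j(\rho_i+\rho_j)^{3q+1}$. As $3q+1=r/2$, \eqref{eq:res} follows from \eqref{eq:absorb}.
\end{proof}

\subsection{The size of the particles}

The splitting $x^i=\frac12(x^i-x^j)+\frac12(x^i+x^j)$ in the next proof is that of \cite{CRS}, where condition \eqref{f:sym} was introduced.

\begin{lemma}\label{lem:co}
Let $x\in(\R^d)^N$ and $R_i=R_i(x)$. Put $Q_i:=\langle x^i,B_i^n(t,x)\rangle+\frac{p_0-1}2|C_i^n(t,x)|^2$ and $\cQ_i:=Q_i+\av_jQ_j$. For each fixed $a\ge2$,
\[
\av_iR_i^{a-2}\cQ_i\lesssim\av_iR_i^a\qquad\text{and}\qquad \cQ_i\lesssim R_i^2\av_jR_j^r .
\]
The same holds with $B_i,C_i$ in place of $B_i^n,C_i^n$.
\end{lemma}

\begin{proof}
Let $I_{ij}:=\langle x^i+x^j,f^n(x^i,x^j)\rangle=-I_{ji}$. Since $\frac12|C_i^n|^2\le|\sigma^n|^2+\av_j|g^n(x^i,x^j)|^2$, conditions \eqref{b:co} and \eqref{f:co} give $Q_i\le KR_i^2+\frac12\av_jI_{ij}$. As $\av_{i,j}I_{ij}=0$, also
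\[
\cQ_i\le KR_i^2+\tfrac12\av_jI_{ij}.
\]
Suppose that $|x^i|>|x^j|$ and put $\gamma:=|x^j|/|x^i|$. For each fixed $c>0$, the quantity $1-\gamma^c$ lies between two positive multiples of $1-\gamma$. Dividing \eqref{f:sym} by $|x^i|^{p_0-2}$ therefore gives
\begin{equation}\label{eq:I}
(1-\gamma)I_{ij}^+\lesssim|x^i|^2 .
\end{equation}
Since $\gamma\le R_j/R_i\le1$, it follows that $(R_i^{a-2}-R_j^{a-2})I_{ij}\lesssim R_i^a$. The left side is symmetric in $i,j$ and vanishes if $|x^i|=|x^j|$. Hence
\[
\av_{i,j}R_i^{a-2}I_{ij}=\tfrac12\av_{i,j}(R_i^{a-2}-R_j^{a-2})I_{ij}\lesssim\av_iR_i^a,
\]
which proves the first claim. For the second, $I_{ij}\lesssim|x^i|^2$ by \eqref{eq:I} if $|x^i|>2|x^j|$, and $I_{ij}\lesssim R_j^{q+2}\le R_j^r$ by \eqref{eq:growth} otherwise. The proof is unchanged if $\theta_n$ is replaced by $1$.
\end{proof}

\begin{lemma}\label{lem:size}
For each fixed $a\ge2$,
\begin{equation}\label{eq:size}
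\av_i|\bY^i|^{a-2}\cL_{p_0}\bY^i\lesssim\av_i\rho_i^a\qquad\text{and}\qquad
|\bY^i|^{a-2}\cL_{p_0}\bY^i\lesssim\rho_i^a\av_jR_j(Y_\kappa)^r .
\end{equation}
The same holds for $\bX^i$, with $\rho_i$ replaced by $R_i(X_t)$ and $Y_\kappa$ by $X_t$.
\end{lemma}

\begin{proof}
For $\bX^i$ this is Lemma \ref{lem:co}, because $\cL_{p_0}\bX^i$ is the untamed $\cQ_i$ at $(t,X_t)$. For $\bY^i$, evaluate $\cQ_i$ at $(\kappa,Y_\kappa)$ and write $R:=|\bY^i_\kappa|$, $\tilde R:=|\bY^i_t|$. If $\alpha$ is the drift of $\bY^i$, then
\[
\cL_{p_0}\bY^i=\cQ_i+\langle\bY^i_t-\bY^i_\kappa,\alpha\rangle .
\]
By \eqref{eq:tamed}, $|\alpha|\lesssim n^{1/4}R$ and $|\cQ_i|\lesssim n^{1/4}R^2$. By \eqref{eq:step}, the inner product is $\lesssim\rho_i^2$, and
\[
|\tilde R^{a-2}-R^{a-2}|\,|\cQ_i|\lesssim n^{1/4}|\tilde R^{a-2}-R^{a-2}|R^2\le n^{1/4}|\tilde R^a-R^a|\lesssim\rho_i^a .
\]
Thus $\tilde R^{a-2}\cL_{p_0}\bY^i\le R^{a-2}\cQ_i+K\rho_i^a$, and Lemma \ref{lem:co} applies.
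\end{proof}

\subsection{The error}

The last part of the next lemma refers to the inequality
\begin{equation}\label{eq:extra}
(|x-x'|^{p-2}-|y-y'|^{p-2})\big\langle(x-x')+(y-y'),f(x,y)-f(x',y')\big\rangle\le L(|x-x'|^p+|y-y'|^p)
\end{equation}
for all $x,x',y,y'\in\R^d$. It is trivially true when $p=2$. It is not one of our assumptions.

\begin{lemma}\label{lem:err}
We have
\begin{align}
\av_i\cL_pu^i&\lesssim\av_i(|u^i|^2+\rho_i^r),\label{eq:errav}\\
\cL_pu^i&\lesssim|u^i|^2+(1+\|u\|^2)\big(\rho_i^r+\av_jR_j(X_t)^r\big).\label{eq:errone}
\end{align}
If \eqref{eq:extra} holds, then also
\begin{equation}\label{eq:errp}
\av_i|u^i|^{p-2}\cL_pu^i\lesssim\av_i(|u^i|^p+\rho_i^{p_0}).
\end{equation}
\end{lemma}

\begin{proof}
Put $e:=X-Y$ and $f_{ij}:=f(X^i,X^j)-f(Y^i,Y^j)$, and define $g_{ij}$ likewise. The diffusion coefficient of $e^i$ is the sum of three terms: the increment of $\sigma$, the average $\av_jg_{ij}$, and a residual bounded in \eqref{eq:res}. The drift splits in the same way. Since $p<p_1$, we have $\frac{p-1}2|a_1+a_2+a_3|^2\le(p_1-1)(|a_1|^2+|a_2|^2)+K|a_3|^2$. Together with \eqref{b:mon}, this gives
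\begin{equation}\label{eq:J}
\cL_pu^i\le K(|u^i|^2+\|u\|^2+\rho_i^r)+n\av_jJ_{ij},\qquad J_{ij}:=\langle e^i,f_{ij}\rangle+(p_1-1)|g_{ij}|^2 .
\end{equation}
By \eqref{f:mon}, $J_{ij}\le\frac L2|e^i-e^j|^2+\frac12\langle e^i+e^j,f_{ij}\rangle$. The last term is antisymmetric in $i,j$, so it averages to zero and \eqref{eq:errav} follows. Under \eqref{eq:extra},
\[
\av_{i,j}|e^i|^{p-2}\langle e^i+e^j,f_{ij}\rangle=\tfrac12\av_{i,j}(|e^i|^{p-2}-|e^j|^{p-2})\langle e^i+e^j,f_{ij}\rangle\le L\av_i|e^i|^p .
\]
Young's and Jensen's inequalities, with $rp/2\le p_0$, now give \eqref{eq:errp}.

For \eqref{eq:errone}, repeat the derivation of \eqref{eq:J} with $f(X^i,X^j)-f(Y^i,X^j)$ in place of $f_{ij}$, and likewise for $g$. Now $J_{ij}\le L|e^i|^2$ by \eqref{f:mon}. By \eqref{f:lip} and Remark \ref{rem:growth}, the residuals increase by at most
\[
K\av_j\big(\rho_i+\rho_j+R_j(X_t)\big)^q|e^j|\lesssim\big(\rho_i^r+\av_jR_j(X_t)^r\big)^{1/2}\|e\|,
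\]
where we used the Cauchy--Schwarz inequality and \eqref{eq:absorb}. This proves \eqref{eq:errone}.
\end{proof}

\begin{remark}\label{rem:cubic}
Let $d\ge2$, $f(x,y)=-|x-y|^2(x-y)$ and $g=0$. Assumption \ref{as:f} holds with $q=2$. Take orthonormal vectors $\mathsf e_1,\mathsf e_2$ and points with $x'-y'=k\mathsf e_1$, $x-x'=\sqrt2\,\mathsf e_2$ and $y-y'=\mathsf e_1$. As $k\to\infty$, the left side of \eqref{eq:extra} equals $(2^{p/2-1}-1)k^2+O(k)$, while the right side is constant. So \eqref{eq:extra} fails for every $p>2$.
\end{remark}

\section{Strong convergence rate of the scheme}\label{sec:rate}

\begin{theorem}[{stated in \cite[Theorem 4.1]{SNKR}}]\label{thm}
Let Assumptions \ref{as:0}--\ref{as:f} hold, and let $p\in[2,p_1)$ satisfy $p\le p_0/(3q+1)$. There is a constant $K$, independent of $n,N\in\mathbb N$, such that the particle system \eqref{eq:ips} and the scheme \eqref{eq:scheme} satisfy
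\[
\sup_{1\le i\le N}\ \sup_{t\in[0,T]}\E|X^i_t-Y^i_t|^p\le Kn^{-p/2}.
\]
\end{theorem}

The pairs $(X^i,Y^i)$ have a common law, so it suffices to show that $\E\av_i|u^i_t|^p\lesssim1$.

\subsection{Proof in the setting of the original argument}\label{sec:first}

Suppose that \eqref{eq:extra} holds; this includes the case $p=2$. Put $V:=\av_i(|u^i|^p+|\bY^i|^{p_0})$. By \eqref{eq:ito}, \eqref{eq:size} and \eqref{eq:errp},
\[
dV_t\le K\big(V_t+\av_i\rho_i^{p_0}\big)dt+dM_t .
\]
By \eqref{eq:rho}, $\E\av_i\rho_i^{p_0}\lesssim\E V_\kappa$. Gr\"onwall's inequality (Lemma \ref{lem:gr}) gives $\E V_t\lesssim\E V_0\lesssim1$. \qed

\subsection{Proof without the additional inequality}\label{sec:second}

It remains to treat $s:=p/2>1$. Put
\[
v_i:=\frac{|u^i|^2+|\bX^i|^r+|\bY^i|^r}N,\qquad w_i:=\frac{\rho_i^r}N,\qquad Z:=\sum_iv_i,\qquad P:=\sum_iv_i^s .
\]
Since $\av_i|u^i|^p\le N^{s-1}P$, the goal is $\E P_t\lesssim N^{1-s}$. We estimate the terms of $P$ one by one until $Z$ reaches a large level, and use $P\le Z^s$ afterwards.

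\medskip
\emph{Step 1: consequences of Section \ref{sec:path}.}
Apply \eqref{eq:ito} with $m=as$ to the three pairs $(U,a)=(u^i,2)$, $(\bX^i,r)$, $(\bY^i,r)$. With sums taken over these pairs, let
\[
A_i:=\frac1N\sum a|U|^{a-2}\cL_{as}U,\qquad D_i:=\frac1N\sum a^2|U|^{a-2}|\beta|^2 .
\]
The Cauchy--Schwarz inequality gives $\frac1N\sum a|U|^{a-1}|\beta|\le(v_iD_i)^{1/2}$. Therefore
\begin{equation}\label{eq:v}
dv_i\le\Big(A_i-\frac{s-1}2D_i\Big)dt+dM,\qquad d\langle v_i\rangle\le v_iD_i\,dt,\qquad d\langle Z\rangle\le Z\sum_iD_i\,dt .
\end{equation}
Since $rs\le p_0$, we have $\cL_{rs}U\le\cL_{p_0}U$. So Lemma \ref{lem:size} and \eqref{eq:errav} give $\sum_iA_i\lesssim Z+\sum_iw_i$.

Given $\mathscr F_\kappa$, the sum $\sum_iw_i=\sum_i2\lambda_i/N$ has independent terms $2\lambda_i/N$, and $R_i(Y_\kappa)^r\le Nv_i(\kappa)$. By \eqref{eq:rho} and Lemma \ref{lem:ros}, applied conditionally, there is a constant $K_1$ such that $\eta:=(\sum_iw_i-K_1Z_\kappa)^+$ satisfies
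\begin{equation}\label{eq:eta}
\E\Big[\eta^a+\sum_iw_i^a\,\Big|\,\mathscr F_\kappa\Big]\lesssim\sum_iv_i(\kappa)^a,\qquad a\in\{s,s+1\}.
\end{equation}
With this definition of $\eta$, there is a constant $K_2$ such that
\begin{equation}\label{eq:global}
\sum_iA_i\le K_2(Z_t+Z_\kappa+\eta).
\end{equation}
At time zero, $Z_0\lesssim\av_i(1+|X_0^i|^r)$, which is again a sum of independent terms. By Lemma \ref{lem:ros} and $rs\le p_0$, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:init}
\E P_0+\E\big[((Z_0-c_0)^+)^s\big]\lesssim N^{1-s}.
\end{equation}

Put $c_t:=c_0e^{2K_2t}$. Fix a constant $\Lambda\ge2c_T$ with $(\Lambda/2)^{s+1}\ge1+\Lambda^s$, and let $\tau:=\inf\{t\le T:Z_t\ge\Lambda\}$, where $\inf\emptyset=\infty$. From here on $K$ may depend on $\Lambda$. For $t<\tau$,
\begin{equation}\label{eq:local}
A_i\lesssim v_i+w_i,\qquad d\langle Z\rangle\le(1+\Lambda)^2\sum_iv_iD_i\,dt .
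\end{equation}
The first bound follows from Lemma \ref{lem:size} and \eqref{eq:errone}, because $\|u\|^2$, $\av_jR_j(X_t)^r$ and $\av_jR_j(Y_\kappa)^r$ are at most $\Lambda$. For the second, note that
\[
\nabla_{x^i}\sum_jR_j(x)^r=r\big(R_i(x)^{r-2}+\av_jR_j(x)^{r-2}\big)x^i
\]
has norm at most $(1+\Lambda)rR_i(x)^{r-1}$ at $x=X_t$ and at $x=Y_t$. Hence the coefficient of $dW^i$ in $dZ$ has norm at most $(1+\Lambda)(v_iD_i)^{1/2}$, and the $W^i$ are independent.

\medskip
\emph{Step 2: the Lyapunov function.}
Let $G_t:=(Z_t-c_t)^+$ and
\[
\varphi(v):=\int_0^v\Big(\frac y{1+y}\Big)^{s-1}dy,\qquad \varepsilon:=\frac{s-1}{(s+1)(1+\Lambda)^{3s}},\qquad
V_t:=\begin{cases}\sum_i\varphi(v_i)+\varepsilon G_t^{s+1},&t<\tau,\\[2pt] \varepsilon(1+Z_t^s),&t\ge\tau.\end{cases}
\]
On $[0,\Lambda]$ we have $v^s\lesssim\varphi(v)\le v^s$, so $P_t\lesssim V_t$ for all $t$. If $\tau>0$ then $G_0\le\Lambda$, and if $\tau=0$ then $1\le Z_0\le2G_0$. In both cases $V_0\lesssim P_0+G_0^s$, so $\E V_0\lesssim N^{1-s}$ by \eqref{eq:init}.

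\emph{Before $\tau$.} For $v>0$ we have $0\le\varphi'(v)\le v^{s-1}$, $\varphi''(v)\ge0$ and $(s-1)\varphi'(v)-v\varphi''(v)=(s-1)(\frac v{1+v})^s$. Since $v_i>0$, It\^o's formula with \eqref{eq:v} and \eqref{eq:local} gives
\begin{equation}\label{eq:phi}
d\varphi(v_i)\le\Big(K(v_i^s+w_i^s)-\frac{s-1}{2(1+\Lambda)^s}\,v_i^sD_i\Big)dt+dM .
\end{equation}
The function $x\mapsto(x^+)^{s+1}$ is nondecreasing, convex and $C^2$, so in the same way
\[
\frac{dG^{s+1}}{s+1}\le G^s\Big(\sum_iA_i-2K_2c_t\Big)dt+\frac12\sum_i\Big(s(1+\Lambda)^2v_iG^{s-1}-(s-1)G^s\Big)D_i\,dt+dM .
\]
By \eqref{eq:global} and $c_\kappa\le c_t$, the first bracket is at most $K_2(G_t+G_\kappa+\eta)$. By Young's inequality, the second is at most $(1+\Lambda)^{2s}v_i^s$. Our choice of $\varepsilon$ makes the resulting $D_i$ terms cancel those in \eqref{eq:phi}. Hence
\[
dV_t\le K\Big(V_t+V_\kappa+\sum_iw_i^s+\eta^{s+1}\Big)dt+dM\qquad\text{for }t<\tau .
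\]

\emph{At $\tau$.} If $0<\tau\le T$, then $Z_\tau=\Lambda$ and $G_\tau\ge\Lambda/2$. By the choice of $\Lambda$, the jump of $V$ at $\tau$ is not positive.

\emph{After $\tau$.} By \eqref{eq:v} and \eqref{eq:global},
\[
dZ^s\le sZ^{s-1}\sum_iA_i\,dt+dM\le K(Z_t^s+Z_\kappa^s+\eta^s)\,dt+dM .
\]
Here $Z_\kappa^s\lesssim V_\kappa$ if $\kappa\ge\tau$, and $Z_\kappa^s\le\Lambda^s\lesssim V_t$ if $\kappa<\tau\le t$.

\medskip
\emph{Step 3: conclusion.}
We have shown that on all of $[0,T]$,
\[
dV_t\le K(V_t+H_t)\,dt+dM,\qquad H_t:=V_\kappa+\sum_iw_i^s+\eta^s+\mathbf 1_{\{\kappa<\tau\}}\eta^{s+1}.
\]
On the event $\{\kappa<\tau\}\in\mathscr F_\kappa$ we have $\sum_iv_i(\kappa)^{s+1}\le\Lambda P_\kappa$. So \eqref{eq:eta} gives $\E H_t\lesssim\E V_\kappa+\E P_\kappa\lesssim\E V_\kappa$. By Lemma \ref{lem:gr},
\[
\E P_t\lesssim\E V_t\lesssim\E V_0\lesssim N^{1-s}.
\]
This completes the proof of Theorem \ref{thm}. \qed

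\appendix
\section{Auxiliary results}\label{app}

The first lemma is a one-sided variant of Rosenthal's inequality for nonnegative variables \cite{Ros}. Its proof is the classical one, in which one summand is left out. It is used only in Section \ref{sec:second}.

\begin{lemma}\label{lem:ros}
Let $a>1$, let $\zeta_1,\dots,\zeta_N\ge0$ be independent with finite $a$-th moments, and put $S:=\sum_i\zeta_i$. If $c\ge2^{a-1}\E S$, then $\E[((S-c)^+)^a]\le2^{a-1}\sum_i\E\zeta_i^a$.
\end{lemma}

\begin{proof}
Let $\Gamma:=(S-c)^+$ and $\Gamma_i:=(S-\zeta_i-c)^+$. Then $\Gamma_i\le\Gamma\le\Gamma_i+\zeta_i$, and $\Gamma_i$ is independent of $\zeta_i$. Hence
\[
\E\Gamma^a+c\,\E\Gamma^{a-1}=\sum_i\E[\zeta_i\Gamma^{a-1}]\le2^{a-1}\sum_i\big(\E\zeta_i\,\E\Gamma_i^{a-1}+\E\zeta_i^a\big)\le c\,\E\Gamma^{a-1}+2^{a-1}\sum_i\E\zeta_i^a .\qedhere
\]
\end{proof}

The second is Gr\"onwall's inequality with the usual localisation.

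\begin{lemma}\label{lem:gr}
Let $V\ge0$ be adapted and c\`adl\`ag with $\E V_0<\infty$, and let $H\ge0$ be progressively measurable. Suppose that, for a constant $c$ and all $t\in[0,T]$,
\[
V_t\le V_0+c\int_0^t(V_{t'}+H_{t'})\,dt'+M_t\qquad\text{and}\qquad\E H_t\le c\,\E V_{\kappa(t)} .
\]
Then $\sup_{t\le T}\E V_t\le e^{c(1+c)T}\E V_0$.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the first time at which $|M_t|+\int_0^tV_{t'}\,dt'$ reaches $k$. Then
\[
\E V_{t\wedge\tau_k}\le\E V_0+c\int_0^t\E[V_{t'}\mathbf 1_{\{t'<\tau_k\}}]\,dt'+c^2\int_0^t\E V_{\kappa(t')}\,dt' .
\]
The first integral is at most $k$, and its integrand is at most $\E V_{t'\wedge\tau_k}$. Gr\"onwall's and Fatou's lemmas, applied successively up to each grid point, show that $h(t):=\sup_{t'\le t}\E V_{t'}$ is finite on $[0,T]$. Letting $k\to\infty$ gives $h(t)\le\E V_0+c(1+c)\int_0^th(t')\,dt'$, and the claim follows.
\end{proof}

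\begin{thebibliography}{99}\small

\bibitem{CR} X.~Chen and G.~dos Reis, Euler simulation of interacting particle systems and McKean--Vlasov SDEs with fully superlinear growth drifts in space and interaction, arXiv:2208.12772.

\bibitem{CRS} X.~Chen, G.~dos Reis and W.~Stockinger, Wellposedness, exponential ergodicity and numerical approximation of fully super-linear McKean--Vlasov SDEs and associated particle systems, arXiv:2302.05133.

\bibitem{RES} G.~dos Reis, S.~Engelhardt and G.~Smith, Simulation of McKean--Vlasov SDEs with super-linear growth, \emph{IMA J. Numer. Anal.} 42 (2022), 874--922.

\bibitem{GHV} N.~J.~Gerber, F.~Hoffmann and U.~Vaes, Mean-field limits for consensus-based optimization and sampling, arXiv:2312.07373.

\bibitem{HMS} D.~J.~Higham, X.~Mao and A.~M.~Stuart, Strong convergence of Euler-type methods for nonlinear stochastic differential equations, \emph{SIAM J. Numer. Anal.} 40 (2002), 1041--1063.

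\bibitem{HJK} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012), 1611--1641.

\bibitem{KMS} A.~Kalinin, T.~Meyer-Brandis and A.~Steibel, On McKean--Vlasov SDEs with polynomial drifts for SIS epidemic models, arXiv:2604.19308.

\bibitem{KNRS} C.~Kumar, Neelima, C.~Reisinger and W.~Stockinger, Well-posedness and tamed schemes for McKean--Vlasov equations with common noise, \emph{Ann. Appl. Probab.} 32 (2022), 3283--3330.

\bibitem{LGGY} Z.~Liu, Q.~Guo, S.~Gao and C.~Yuan, McKean--Vlasov stochastic differential equations with super-linear measure arguments: well-posedness and propagation of chaos, arXiv:2602.06701.

\bibitem{Ros} H.~P.~Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970), 273--303.

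\bibitem{Sab} S.~Sabanis, Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients, \emph{Ann. Appl. Probab.} 26 (2016), 2083--2105.

\bibitem{SNKR} S.~Soni, Neelima, C.~Kumar and G.~dos Reis, Tamed Euler approximation for fully superlinear growth McKean--Vlasov SDE and their particle systems: sharp rates for strong propagation of chaos, convergence and ergodicity, arXiv:2510.16427 (October 2025).

\bibitem{Vaes} U.~Vaes, Sharp propagation of chaos for the ensemble Langevin sampler, arXiv:2404.06456.

\end{thebibliography}
\end{document}
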